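# A short proof of the GCR, CCR and Fell criteria for principal groupoid C\*-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Clark proved that the C\*-algebra of a principal groupoid is GCR, CCR or Fell exactly when, respectively, the orbit space is $T_0$, the orbit space is $T_1$, or the groupoid is Cartan. We prove all three statements directly, using the Stone–Weierstrass theorem, Baire's theorem and Bessel's inequality. The main observation is that a closed ideal of $C^*(G)$ meets $C_c(G)$ in an ideal for *pointwise* multiplication.

## 1. Introduction

Throughout, $G$ is a second countable, locally compact, Hausdorff groupoid with unit space $X$ and left Haar system $(\lambda^u)$. We assume that $G$ is *principal*, meaning that $(r,s):G\to X\times X$ is injective. Put
$$G_u=s^{-1}(u),\qquad [u]=r(G_u),\qquad G|_N=r^{-1}(N)\cap s^{-1}(N).$$
A set $N\subset X$ is *wandering* if $G|_N$ is relatively compact. The groupoid is *Cartan* if every unit has a wandering neighbourhood.

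A C\*-algebra $A$ is *GCR* if the image of every irreducible representation contains the compact operators $\mathcal K$, and *CCR* if every such image equals $\mathcal K$. It is *Fell* if for each $\pi_0\in\hat A$ there is a positive $a\in A$ such that $\pi(a)$ is a rank-one projection for all $\pi$ near $\pi_0$.

**Theorem** (Clark [2]). *Let $A=C^*(G)$.*

**(a)** *$A$ is GCR if and only if $X/G$ is $T_0$. In that case the regular representations define a homeomorphism of $X/G$ onto $\hat A$.*

**(b)** *$A$ is CCR if and only if $X/G$ is $T_1$.*

**(c)** *$A$ is a Fell algebra if and only if $G$ is Cartan.*

### Earlier work

For transformation groups, the three criteria are due to Gootman, Williams and an Huef respectively, following work of Glimm, Effros and Green. Clark [3] extended the GCR and CCR criteria to groupoids with amenable isotropy, and van Wyk [13] removed the amenability assumption. Clark and an Huef [4] treated twisted algebras. Hazlewood and an Huef [7] related multiplicities in $\hat A$ to strength of convergence in $X/G$.

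### What is new

The contribution is the proof. It removes the following ingredients of [2].

| Implication | Ingredients in [2] | Replacement |
|---|---|---|
| $T_0\Rightarrow$ GCR | Ramsay's Mackey–Glimm dichotomy [11], a transfinite composition series, the CCR case | Baire's theorem and one rank-one projection |
| $T_1\Rightarrow$ CCR | The exact sequence of an open invariant set, the equivalence theorem [8] | Lemma 2 applied to $\pi^{-1}(\mathcal K)$ |
| Cartan $\Rightarrow$ Fell | Properness of saturations, the continuous-trace theorem [10] | An explicit element of $C_c(G)$ |
| Fell $\Rightarrow$ Cartan | Identification of the spectrum and ideals, the continuous-trace theorem [10] | Bessel's inequality for two vectors |

The theorems of [8], [10] and [11] are neither used nor reproved here. We never disintegrate a representation or form the C\*-algebra of a subgroupoid. The later treatments I know retain structure theorems of this kind. I could not search the literature, so that comparison and the attributions are from memory.

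Several ideas have antecedents. The category argument goes back to Glimm and Effros [6], and [2] also associates an orbit closure to each irreducible representation. Lemma 1 is due to Muhly and Williams [10], and we include a short proof. Product kernels are familiar from the proper case treated there. Lemma 2 is in the spirit of the spectral theorem for bimodules over étale groupoids [9]. Translated vectors are used to detect multiplicity in [1] and [7].

## 2. Background

We use three textbook facts about C\*-algebras [5, §§2.4, 3.1, 3.3, 4.1].

**(C1)** The sets $\{\pi:\|\pi(a)\|>t\}$ are open in $\hat A$, and every open set is a union of sets $\{\pi:\pi(a)\ne0\}$.

**(C2)** If the image of an irreducible representation contains a nonzero compact operator, then it contains $\mathcal K$, and the kernel determines the class of the representation in $\hat A$. Hence $\hat A$ is $T_0$ when $A$ is GCR. Since $\mathcal K$ is simple, $\hat A$ is $T_1$ when $A$ is CCR.

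**(C3)** Irreducible representations with a common vector state are equivalent, by uniqueness of the GNS construction.

From groupoid theory we need only the following parts of the construction of $A=C^*(G)$ [12, §§I.2, II.1].

**(G1)** The support of $\lambda^u$ is $r^{-1}(u)$, and the maps $r,s$ are open.

**(G2)** Uniform convergence in $C_c(G)$, with supports in a fixed compact set, implies convergence in $A$.

This follows from the usual bound $\|f\|\le\|f\|_I$. With the definition of the norm in [2], it also follows by applying the uniform boundedness principle to the functionals $f\mapsto\langle\pi(f)\xi,\eta\rangle$, where $\pi$ is a representation and $\xi,\eta$ are unit vectors.

**(G3)** Bounded continuous functions on $X$ act as multipliers of $A$, with
$$(\phi f\psi)(\gamma)=\phi(r(\gamma))\,f(\gamma)\,\psi(s(\gamma))\qquad(f\in C_c(G)).$$
In particular, these operations preserve every closed ideal.

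**(G4)** Let $\lambda_u$ be the image of $\lambda^u$ under inversion. The *regular representation* $L^u$ of $A$ on $H_u=L^2(G_u,\lambda_u)$ is given by
$$(L^u(f)\xi)(\alpha)=\int f(\alpha\beta^{-1})\,\xi(\beta)\,d\lambda_u(\beta)\qquad(f\in C_c(G)).$$
For $\gamma\in G$, the formula $(R_\gamma\xi)(\alpha)=\xi(\alpha\gamma^{-1})$ defines a unitary $H_{r(\gamma)}\to H_{s(\gamma)}$ intertwining $L^{r(\gamma)}$ and $L^{s(\gamma)}$.

## 3. Two lemmas

We first read off four consequences of the formula for $L^u$.

The integral kernel of $L^u(f)$ is continuous and $\lambda_u$ has full support. So $L^u(f)=0$ exactly when $f$ vanishes on $G_uG_u^{-1}=s^{-1}([u])$. As $s$ is open, taking closures gives
$$L^u(f)=0\iff f=0\text{ on }s^{-1}\big(\overline{[u]}\big)\qquad(f\in C_c(G)).\tag{1}$$

Writing $m_\xi$ for multiplication by $\xi$, we have
$$L^u(\phi f\psi)=m_{\phi\circ r}\,L^u(f)\,m_{\psi\circ r}.\tag{2}$$

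Let $K\subset G_u$ be compact, and let $k\in C_c(G)$ equal $1$ on the compact set $KK^{-1}$. The integral kernel of $L^u(k)$ is then $1$ on $K\times K$. Hence, for bounded real Borel functions $\xi,\eta$ on $G_u$ vanishing off $K$,
$$m_\xi\,L^u(k)\,m_\eta=\theta_{\xi,\eta},\qquad\text{where }\ \theta_{\xi,\eta}\zeta=\langle\zeta,\eta\rangle\xi.\tag{3}$$

Finally, for $g\in C_c(G)$ put $g_u=g|_{G_u}$. These vectors are dense in $H_u$, and $u\mapsto\|g_u\|$ is bounded and continuous. For every $a\in A$,
$$u\mapsto\langle L^u(a)g_u,g_u\rangle\ \text{ is continuous.}\tag{4}$$
Indeed, for $a\in C_c(G)$ this function is $\int(a*g)\,\bar g\,d\lambda_u$, which is continuous by the definition of a Haar system. The general case follows by uniform approximation.

**Lemma 1.** *Each $L^u$ is irreducible, and $\Psi([u])=[L^u]$ defines a continuous injection $\Psi:X/G\to\hat A$.*

*Proof.* Let $K_1,K_2\subset G_u$ be compact, and choose $k$ as in (3) for $K=K_1\cup K_2$. Since $X$ is metrizable, there are continuous $\phi_n,\psi_n:X\to[0,1]$ converging pointwise to $1_{r(K_1)}$ and $1_{r(K_2)}$. By principality, $r$ is injective on $G_u$. So (2), (3) and dominated convergence give the strong limits
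$$L^u(\phi_nk\psi_n)\to\theta_{1_{K_1},1_{K_2}},\qquad L^v(\phi_nk\psi_n)\to0\quad\text{if }v\notin[u].$$

Indicators of compact sets span a dense subspace of $H_u$. Thus the strong closure of $L^u(A)$ contains every rank-one operator, and $L^u$ is irreducible. Taking $K_1=K_2$ of positive measure shows that $L^u\not\simeq L^v$ when $v\notin[u]$. Together with (G4), this shows that $\Psi$ is well defined and injective.

By (4), each set $\{u:L^u(a)\neq0\}$ is open. So $\Psi$ is continuous by (C1). ∎

For a closed ideal $J$ of $A$, define
$$F(J)=\{u\in X: f(u)=0\text{ for all }f\in J\cap C_c(G)\}.$$

**Lemma 2.** *The set $F(J)$ is closed and invariant, and*
$$J\cap C_c(G)=\{f\in C_c(G): f=0\text{ on }G|_{F(J)}\}.$$

*Proof.* Put $I=J\cap C_c(G)$, and let $O\subset G$ be the open set of points at which some member of $I$ is nonzero.

*Step 1: $I$ is an ideal for pointwise multiplication.* Let $f\in I$ and $h\in C_c(G)$. The finite sums $\sum_i(\phi_i\circ r)(\psi_i\circ s)$, with $\phi_i,\psi_i\in C_b(X)$, form a unital self-adjoint algebra of functions on $G$. This algebra separates points because $G$ is principal. By Stone–Weierstrass, such sums approximate $h$ uniformly on $\operatorname{supp}f$. Each $\sum_i\phi_if\psi_i$ lies in $I$ by (G3), so the pointwise product $h\cdot f$ lies in $I$ by (G2).

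*Step 2: $I$ consists of all $g\in C_c(G)$ that vanish off $O$.* Suppose first that $\operatorname{supp}g\subset O$. By compactness there are $f_1,\dots,f_n\in I$ such that $f=\sum|f_i|^2$ is strictly positive on $\operatorname{supp}g$. Step 1 gives $f\in I$, and then $g=(g/f)\cdot f\in I$, where $g/f$ is extended by zero. If $g$ merely vanishes off $O$, it is a uniform limit of continuous functions supported in the compact sets $\{|g|\ge\varepsilon\}\subset O\cap\operatorname{supp}g$. So $g\in I$ by (G2).

*Step 3: identifying $O$.* Let $\beta\in O$ and let $\alpha\beta$ be defined. By Step 2, we can choose nonnegative $f\in C_c(G)$ and $g\in I$ with $f(\alpha)g(\beta)>0$. Then $f*g\in I$, and $(f*g)(\alpha\beta)>0$ by (G1). Hence $GO\subset O$. Since $I^*=I$, we have $O^{-1}=O$, so also $OG\subset O$. It follows that
$$r(\gamma)\in O\iff\gamma\in O\iff s(\gamma)\in O.$$
Thus the closed set $F(J)=X\setminus O$ is invariant, and $G\setminus O=G|_{F(J)}$. ∎

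## 4. Proof of (a) and (b)

If $A$ is GCR, then $\hat A$ is $T_0$ by (C2), so $X/G$ is $T_0$ by Lemma 1. In the same way, if $A$ is CCR then $X/G$ is $T_1$.

Conversely, assume that $X/G$ is $T_0$. Let $\pi$ be an irreducible representation of $A$ and put $F=F(\ker\pi)$. By Lemma 2,
$$\pi(f)=0\iff f=0\text{ on }G|_F=s^{-1}(F)\qquad(f\in C_c(G)).\tag{5}$$
In particular $F\ne\emptyset$.

**Step 1: some orbit is comeagre in $F$.** Let $U,V\subset X$ be open sets meeting $F$. By (5), there are $f,g\in C_c(G)$, supported in $G|_U$ and $G|_V$ respectively, with $\pi(f)\neq0$ and $\pi(g)\ne0$. Irreducibility gives $h\in C_c(G)$ with $\pi(f*h*g)\ne0$. So $f*h*g$ is nonzero at some $\gamma\in G|_F$, and necessarily $r(\gamma)\in U$ and $s(\gamma)\in V$. As $V$ was arbitrary, the open set $[U]=s(r^{-1}(U))$ meets $F$ in a dense subset of $F$.

Let $U_n$ run through the members of a countable base of $X$ that meet $F$. The set $D=F\cap\bigcap_n[U_n]$ is comeagre in the locally compact space $F$, and so is nonempty by Baire's theorem. Every point of $D$ has orbit closure $F$. Any two points of $D$ therefore lie in the same closed invariant sets, and so, by the $T_0$ property, in the same orbit. Fix $u\in D$. Then $[u]$ is dense and comeagre in $F$.

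**Step 2: $L^u(C_c(G))$ contains a rank-one projection.** The fibre $G_u$ is $\sigma$-compact and $r(G_u)=[u]$. By Baire's theorem again, there is a compact $K\subset G_u$ such that $r(K)$ has nonempty interior in $F$. Choose a real $\phi\in C_c(X)$ that vanishes on $F\setminus r(K)$ but not on all of $F$.

The continuous function $\xi=\phi\circ r|_{G_u}$ is nonzero. It vanishes off $K$ because $r$ is injective on $G_u$. Scale $\phi$ so that $\|\xi\|=1$, choose $k$ as in (3), and put $p=\phi k\phi$. By (2) and (3),
$$L^u(p)=\theta_{\xi,\xi}.$$

**Step 3: $\pi\simeq L^u$.** By (1) and (5), $\pi$ and $L^u$ annihilate the same elements of $C_c(G)$. In particular $\pi(p)\ne0$. For each $f\in C_c(G)$, the function
$$p^**f*p-\langle L^u(f)\xi,\xi\rangle\,p^**p$$
is annihilated by $L^u$, and hence by $\pi$. So any unit vector $\zeta$ in the range of $\pi(p)$ satisfies
$$\langle\pi(f)\zeta,\zeta\rangle=\langle L^u(f)\xi,\xi\rangle\qquad(f\in C_c(G)).$$
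By density of $C_c(G)$ and (C3), $\pi\simeq L^u$.

**Conclusion of (a).** The operator $\pi(p)$ has rank one, so $\pi(A)\supset\mathcal K$ by (C2). Hence $A$ is GCR.

Step 3 also shows that the continuous injection $\Psi$ is onto. If $U\subset X$ is open and invariant, then by (1) a unit $v$ lies in $U$ exactly when $L^v(f)\ne0$ for some $f\in C_c(G)$ supported in $G|_U$. So $\Psi$ is open by (C1), and is therefore a homeomorphism.

**Conclusion of (b).** If $X/G$ is $T_1$, then orbits are closed, so $F=[u]$. The closed ideal $J=\pi^{-1}(\mathcal K)$ contains $\ker\pi$, so $F(J)\subset F$. It also contains $p$, which is not identically zero on $G|_F$, so $F(J)\ne F$ by Lemma 2. A proper invariant subset of a single orbit is empty. Lemma 2 now gives $C_c(G)\subset J$, so $J=A$. Hence $A$ is CCR. ∎

## 5. Proof of (c)

**Cartan implies Fell.** Fix $u\in X$ and a compact wandering neighbourhood $C$ of $u$. Then $G|_C$ is compact. For each $v\in X$, the closed set $K_v=G_v\cap r^{-1}(C)$ satisfies
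$$K_vK_v^{-1}\subset G|_C.$$
It is compact, because it is either empty or contained in $(G|_C)\gamma$ for any $\gamma\in K_v$.

In particular, $[v]\cap C=r(K_v)$ is closed. Every unit has such a neighbourhood $C$, so all orbits are closed. By (a), every irreducible representation is equivalent to some $L^v$.

Choose a real $\phi\in C_c(X)$ vanishing off $C$ with $\phi(u)\ne0$, and choose $k\in C_c(G)$ equal to $1$ on $G|_C$. Put $p=\phi k\phi$. By (2) and (3), applied with $K_v$, every $L^v(p)$ has rank at most one. Since $p(u)\ne0$, we have $L^u(p)\neq0$ by (1), and we may scale $\phi$ so that $\|L^u(p)\|>1$.

Define $a=\min(p^**p,1)\in A$ by continuous functional calculus. Then $\pi(a)$ is a rank-one projection for every $\pi$ in $\{\pi\in\hat A:\|\pi(p)\|>1\}$, which is an open neighbourhood of $L^u$ by (C1). As $u$ was arbitrary, $A$ is Fell.

**Fell implies Cartan.** Fix $u\in X$. Since $\Psi$ is continuous, there is a positive $a\in A$ such that $L^v(a)$ is a rank-one projection for all $v$ near $u$. By approximating a unit vector in the range of $L^u(a)$, choose $g\in C_c(G)$ such that
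$$\langle L^v(a)g_v,g_v\rangle>\tfrac12\|g_v\|^2\tag{6}$$
holds at $v=u$. By (4), $u$ has a neighbourhood $N$ on which (6) holds and $L^v(a)$ is a rank-one projection. We show that $N$ is wandering.

Let $\gamma\in G|_N$, and put $v=s(\gamma)$ and $w=r(\gamma)$. Let $e$ be a unit vector spanning the range of $L^v(a)$. By (6) and (G4), both $\zeta=g_v$ and $\zeta=R_\gamma g_w$ satisfy
$$|\langle\zeta,e\rangle|^2>\tfrac12\|\zeta\|^2.$$
If these two vectors were orthogonal, Bessel's inequality would give $\|e\|^2>1$. So they are not orthogonal, and there is an $\alpha\in G_v$ with $g(\alpha)\ne0$ and $g(\alpha\gamma^{-1})\ne0$. With $S=\operatorname{supp}g$, we obtain
$$\gamma=(\alpha\gamma^{-1})^{-1}\alpha\in S^{-1}S.$$
Thus $G|_N$ lies in the compact set $S^{-1}S$, and $G$ is Cartan. ∎

**Remark.** The norm of $A$ entered only through (G2)–(G4). The same proof therefore applies to $C_r^*(G)$, and to the completion of $C_c(G)$ in any C\*-norm between the reduced and full norms.

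## References

Only the textbook material from [5] and [12] stated in Section 2 is used in the proofs.

1. R. J. Archbold and K. Deicke, *Bounded trace C\*-algebras and integrable actions*, Math. Z. 250 (2005).
2. L. O. Clark, *Classifying the types of principal groupoid C\*-algebras*, J. Operator Theory 57 (2007); arXiv, November 2005.
3. L. O. Clark, *CCR and GCR groupoid C\*-algebras*, Indiana Univ. Math. J. 56 (2007).
4. L. O. Clark and A. an Huef, *The representation theory of C\*-algebras associated to groupoids*, Math. Proc. Cambridge Philos. Soc. 153 (2012).
5. J. Dixmier, *C\*-Algebras*, North-Holland, 1977.
6. J. Glimm, *Locally compact transformation groups*, Trans. Amer. Math. Soc. 101 (1961); E. G. Effros, *Transformation groups and C\*-algebras*, Ann. of Math. 81 (1965).
7. R. Hazlewood and A. an Huef, *Strength of convergence in the orbit space of a groupoid*, J. Math. Anal. Appl. 383 (2011).
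8. P. S. Muhly, J. Renault and D. P. Williams, *Equivalence and isomorphism for groupoid C\*-algebras*, J. Operator Theory 17 (1987).
9. P. S. Muhly and B. Solel, *Subalgebras of groupoid C\*-algebras*, J. Reine Angew. Math. 402 (1989).
10. P. S. Muhly and D. P. Williams, *Continuous trace groupoid C\*-algebras*, Math. Scand. 66 (1990).
11. A. Ramsay, *The Mackey–Glimm dichotomy for foliations and other Polish groupoids*, J. Funct. Anal. 94 (1990).
12. J. Renault, *A Groupoid Approach to C\*-Algebras*, Lecture Notes in Math. 793, Springer, 1980.
13. D. W. van Wyk, *The orbit spaces of groupoids whose C\*-algebras are GCR*, J. Operator Theory 80 (2018), and its CCR counterpart, J. Math. Anal. Appl. 478 (2019).
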